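# Sphere-Packing Exponents and the Reliability Function of Degraded Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the reliability function of a family of two-receiver broadcast channels near the boundary of the capacity region. The family includes the binary symmetric and Gaussian broadcast channels. It also includes almost every finite degraded channel whose stronger receiver has at least as many output letters as there are input letters, and compound versions of these. At positive rates, a sufficiently small pair of error exponents is achievable if and only if superposition random coding achieves it. The main tool is a sphere-packing bound whose test channel may depend on the auxiliary random variable. That variable is extracted from an arbitrary code by a fictitious receiver placed between the two real ones. In the binary and Gaussian cases the answer involves a single code parameter.

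**Index terms:** broadcast channels, error exponents, reliability function, sphere packing, compound channels, superposition coding, method of types.

## 1 Introduction

Cover introduced the broadcast channel in 1972 [2], and Bergmans [3] and Gallager [4] found its capacity region in the degraded case. Gallager also gave random-coding exponents. Körner and Sgarro [5] obtained universal exponents by the method of types, and later work [6, 7] sharpened the analysis of the superposition ensemble. Inner and outer bounds for the Gaussian channel appear in [8]. With one receiver, the sphere-packing bound meets the random-coding exponent at all rates close to capacity. To our knowledge, no such result was available for the broadcast channel, even in the binary symmetric or Gaussian case.

The difficulty is shared by exponents obtained through binning or superposition. Moulin and Wang [1] derived such exponents for channels with side information, and named broadcast channels among the applications. In their formulas the code designer first selects the law of an auxiliary random variable $U$. The noise then imitates the worst *test channel*, which may depend on $U$.

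An arbitrary code does not come with a $U$. The usual converse method [9, 10] fixes a test channel first and applies a strong converse such as [11] to it, so that $U$ appears only afterwards. The test channel then cannot depend on $U$. The bound of [12] for the Gel'fand–Pinsker channel is of this kind. Sec. 4.1 shows how much is lost in a broadcast example.

We reverse this order for degraded broadcast channels. Choose a channel $W_0$ lying strictly between the two receivers, and let $U_i$ be the quantized posterior of the $i$th input letter given the weak user's message and the earlier outputs of $W_0$. Every test channel close to the strong receiver's channel can simulate $W_0$. In turn, $W_0$ can simulate every test channel close to the weak receiver's channel. Hence the noise can be tilted in a way that depends on $U_i$ without changing the law of the sequence $\mathbf U$.

Several ingredients have precedents. An intermediate receiver was used to find the capacity of compound broadcast channels in [13], and auxiliary receivers are studied systematically in [14]. Quantized posteriors serve as auxiliary variables in [15]. The closest recent work is Tan's second-order converse for the Gaussian broadcast channel [16]. It also uses an auxiliary Gaussian observation, but concerns fixed error probabilities. Our Gaussian proof uses the principle that random projections of a posterior are nearly Gaussian [17, 18].

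Sec. 2 sets up the problem and Sec. 3 states the results for finite alphabets. Sec. 4 treats the binary and Gaussian channels. The proofs occupy Secs. 5–8 and the appendices, and Sec. 9 describes what is not covered.

### 1.1 Notation

Logarithms are natural, sequences are in boldface, and $|t|^+=\max(t,0)$. Channels are stochastic matrices, and $AK$ is the channel $A$ followed by $K$. We write $A\succeq B$ if $B=AK$ for some channel $K$. The binary entropy and divergence are $h(\cdot)$ and $d(\cdot\|\cdot)$. The $\mathcal N(0,s)$ density is $\varphi_s$.

## 2 Statement of the Problem

### 2.1 Codes and Channel Classes

The alphabets $\mathcal X,\mathcal Y_1,\mathcal Y_2$ are finite, except in the Gaussian case. Receiver $j$ observes the output of a memoryless channel $W$ from a compact class $\mathcal A_j$. This is the compound model of [1], applied to each receiver. Singleton classes give the ordinary broadcast channel. We assume that all transition probabilities are at least some $w>0$.

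A length-$n$ code has an encoder $f:\mathcal M_1\times\mathcal M_2\to\mathcal X^n$ and decoders $g_j:\mathcal Y_j^n\to\mathcal M_j$. Its rates are $\frac1n\ln|\mathcal M_j|$. Every codeword satisfies a cost constraint $\frac1n\sum_i\Gamma(x_i)\le\Gamma_0$, which may be vacuous. A p.m.f. $P$ on $\mathcal U\times\mathcal X$, with $\mathcal U$ any finite set, is *feasible* if $\mathbb E_P\Gamma(X)\le\Gamma_0$.

### 2.2 Probability of Error

The messages $M_1,M_2$ are independent and uniform. Let $P_{e,j}(W)$ be the probability that receiver $j$ misdecodes $M_j$ when its channel is $W$.

**Definition 2.1.** The quadruple $(R_1,R_2,E_1,E_2)$ is *achievable* if some sequence of codes satisfies, for $j=1,2$,
$$\liminf_n\tfrac1n\ln|\mathcal M_j|\ge R_j,\qquad \liminf_n-\tfrac1n\ln\max_{W\in\mathcal A_j}P_{e,j}(W)\ge E_j .$$
The *reliability function* $E(R_1,R_2)$ is the supremum of the $E>0$ for which $(R_1,R_2,E,E)$ is achievable, and is zero if there are none.

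Allowing randomized codes, as in [1], changes nothing. If two channels differ by at most $1/n$ in each entry, their error probabilities differ by a factor of at most $e^{1/w}$. Each class can therefore be replaced by a net of polynomial size. By Markov's inequality, a randomized code then has a realization that loses only a polynomial factor at both receivers.

### 2.3 Separated Classes

**Definition 2.2.** The classes are *separated* if there are a channel $W_0$ and a number $\delta\in(0,w/2]$ such that:

- $A\succeq W_0$ for every channel $A$ within $\delta$, entrywise, of a member of $\mathcal A_1$;
- $W_0\succeq A$ for every channel $A$ within $\delta$ of a member of $\mathcal A_2$.

**Lemma 2.1.** Suppose $W_1$ has positive entries and linearly independent rows, and $W_2=W_1K$ where $K$ has positive entries. Then $\{W_1\}$ and $\{W_2\}$ are separated.

*Proof:* See Appendix A.

When $|\mathcal X|\le|\mathcal Y_1|$, the lemma covers an open dense subset of the degraded pairs.

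### 2.4 Preliminaries

A *test channel* $V(y|u,x)$ has input alphabet $\mathcal U\times\mathcal X$. For fixed $u$, it is a channel $V_u$ on $\mathcal X$. When $(U,X,Y)$ has law $PV$, let $q_u$ be the law of $Y$ given $U=u$, and let $q$ be the law of $Y$. Define
$$J_1(P,V)=I(X;Y|U),\qquad J_2(P,V)=I(U;Y),$$
$$D(V\|W|P)=\sum_{u,x}P(u,x)\,D\big(V(\cdot|u,x)\,\|\,W(\cdot|x)\big).$$
The random-coding and sphere-packing functions are
$$E_{r,j}(R,P)=\min_{W\in\mathcal A_j}\ \min_V\ \big[D(V\|W|P)+|J_j(P,V)-R|^+\big],$$
$$E_{sp,j}(R,P)=\min_{W\in\mathcal A_j}\ \min_{V:\,J_j(P,V)\le R}D(V\|W|P),$$
with $\min\emptyset=\infty$.

For separated classes, the capacity region $\mathcal C$ is the closure of the set of pairs with $R_j\le\min_{W\in\mathcal A_j}J_j(P,W)$, $j=1,2$, for some feasible $P$ [4, 13]. Below we use this only as the definition of $\mathcal C$.

## 3 Main Results

### 3.1 Sphere-Packing Bound

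The first theorem assigns to each code one distribution $P$, before any receiver or test channel is chosen.

**Theorem 3.1.** Fix a channel $W_0$ on $\mathcal X$ with finite output alphabet, and fix $\eta,\epsilon>0$. There are a finite set $\mathcal U$ and an integer $n_0$ with the following property. To every code of length $n\ge n_0$ and rates $R_1,R_2$ there corresponds a feasible $P$ on $\mathcal U\times\mathcal X$ such that
$$J_j(P,V)\le R_j-\epsilon\quad\Longrightarrow\quad P_{e,j}(W)\ge e^{-n[D(V\|W|P)+\epsilon]}. \tag{3.1}$$
This holds for $j=1,2$ and for all $W,V$ with entries at least $\eta$, provided that

- $V_u\succeq W_0$ for all $u$, if $j=1$;
- $W_0\succeq V_u$ for all $u$, if $j=2$.

### 3.2 Reliability Function

**Theorem 3.2.** Let the classes be separated. For every $r>0$ there is an $\bar E>0$ such that the following are equivalent whenever $R_1,R_2\ge r$ and $0<E_1,E_2\le\bar E$:

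- **(a)** $(R_1,R_2,E_1,E_2)$ is achievable.
- **(b)** For every $\epsilon>0$, some feasible $P$ has $E_{r,j}(R_j,P)>E_j-\epsilon$ for $j=1,2$.
- **(c)** For every $\epsilon>0$, some feasible $P$ has $E_{sp,j}(R_j-\epsilon,P)>E_j-\epsilon$ for $j=1,2$.

The proof gives an explicit $\bar E$. The codes that achieve (b) also deliver $M_2$ to receiver 1 with exponent $E_1$. The theorem therefore holds for degraded message sets as well.

**Corollary 3.3.** If $R_1,R_2\ge r$ and $(R_1+\bar E,R_2+\bar E)\notin\mathcal C$, then
$$E(R_1,R_2)=\sup_{P\text{ feasible}}\ \min_{j=1,2}E_{r,j}(R_j,P).$$
In particular, this formula holds in a neighborhood of every boundary point of $\mathcal C$ at which both rates are positive.

*Proof.* Taking $V=W$ gives $E_{r,j}(R_j,P)\le|J_j(P,W)-R_j|^+$ for every $W\in\mathcal A_j$. Since $\mathcal C$ is closed, the right side of the formula is less than $\bar E$. Apply Theorem 3.2 with $E_1=E_2$. ∎

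### 3.3 Cardinality of $\mathcal U$

**Proposition 3.4.** For singleton classes, condition (b) holds if and only if some feasible $P$ with $|\mathcal U|\le|\mathcal Y_2|+3$ has $E_{r,j}(R_j,P)\ge E_j$ for $j=1,2$.

*Proof:* See Appendix B.

## 4 Binary Symmetric and Gaussian Cases

### 4.1 Binary Symmetric Channels

Let the crossover probabilities be $0<p_1<p_2<\frac12$, with no cost constraint. Under $P^t$, let $U$ be a uniform bit and let $X$ differ from $U$ with probability $t$. Consider the test channel that flips $X$ with probability $a$ if $X=U$, and with probability $b$ otherwise. With $\kappa=(1-t)a+t(1-b)$, it has
$$D_j=(1-t)\,d(a\|p_j)+t\,d(b\|p_j),$$
$$J_1=h(\kappa)-(1-t)h(a)-t\,h(b),\qquad J_2=\ln2-h(\kappa).$$

**Theorem 4.1.** For every $r>0$ there is an $\bar E>0$ such that a quadruple with $R_j\ge r$ and $0<E_j\le\bar E$ is achievable if and only if, for some $t\in[0,\frac12]$,
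$$E_j\le\min_{a,b\in[0,1]}\big[D_j+|J_j-R_j|^+\big],\qquad j=1,2.$$

This example shows why the test channel must depend on $U$. The choice $(a,b)=(p_2+\Delta,p_2-\Delta)$ raises $\kappa$ by $\Delta$. The $U$-independent choice $a=b=p_2+\Delta$ has the same divergence to leading order, but raises $\kappa$ by only $(1-2t)\Delta$. At fixed $t\in(0,\frac12)$, ignoring $U$ therefore inflates the weak receiver's exponent near capacity by the factor $(1-2t)^{-2}$.

### 4.2 Gaussian Channels

Now let the inputs be real with $\|\mathbf x\|^2\le n$. Receiver $j$ sees white Gaussian noise of variance $N_j$, where $0<N_1<N_2$.

For $v\in[0,1]$, let $U$ and $X-U$ be independent centered Gaussians with variances $1-v$ and $v$. The test channel $Y=bU+a(X-U)+\mathcal N(0,s)$ has
$$D_j=\frac{(1-a)^2v+(1-b)^2(1-v)+s}{2N_j}-\frac12-\frac12\ln\frac s{N_j},$$
$$J_1=\frac12\ln\Big(1+\frac{a^2v}{s}\Big),\qquad J_2=\frac12\ln\Big(1+\frac{b^2(1-v)}{a^2v+s}\Big).$$

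**Theorem 4.2.** For every $r>0$ there is an $\bar E>0$ such that a quadruple with $R_j\ge r$ and $0<E_j\le\bar E$ is achievable if and only if, for some $v\in[0,1]$,
$$E_j\le\inf_{a,b\in\mathbb R,\ s>0}\big[D_j+|J_j-R_j|^+\big],\qquad j=1,2. \tag{4.1}$$

## 5 Proof of Theorem 3.1

Put $\gamma=\eta\epsilon/4$. Partition the p.m.f.'s on $\mathcal X$ into finitely many cells of $L_1$ diameter at most $\gamma$. Index the cells by $\mathcal U$, and pick a p.m.f. $\pi^u$ in cell $u$.

**Step 1 (The auxiliary sequence).** Pass $\mathbf X=f(M_1,M_2)$ through $W_0$ and call the output $\mathbf Z$. Let $\pi_i$ be the conditional p.m.f. of $X_i$ given $(M_2,Z^{i-1})$, defined arbitrarily on histories of probability zero. Let $U_i$ index the cell containing $\pi_i$. From now on, $\pi_i$ and $U_i$ are fixed functions of $(M_2,Z^{i-1})$.

Let $P$ be the most probable joint type of $(\mathbf U,\mathbf X)$, and let $\mathcal E$ be the event that it occurs. Then $P$ is feasible and
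$$\Pr[\mathcal E]\ge\nu_n:=(n+1)^{-|\mathcal U||\mathcal X|}.$$

Now fix $j,W,V$ as in the theorem. Abbreviate $D=D(V\|W|P)$ and $J=J_j(P,V)$, and assume $J\le R_j-\epsilon$. If $P(u)=0$, take $q_u$ uniform.

**Step 2 (The tilted experiment).** Define a law $\tilde P$ for $(M_1,M_2,\mathbf Y,\mathbf Z)$ by drawing uniform messages and then proceeding letter by letter.

- For $j=1$, write $W_0=V_uK_u$. Draw $Y_i$ from $V(\cdot|U_i,X_i)$, then draw $Z_i$ from $K_{U_i}(\cdot|Y_i)$.
- For $j=2$, write $V_u=W_0K_u$. Draw $Z_i$ from $W_0(\cdot|X_i)$, then draw $Y_i$ from $K_{U_i}(\cdot|Z_i)$.

In both cases, given the messages and the earlier letters, $Y_i$ has law $V(\cdot|U_i,X_i)$ and $Z_i$ has law $W_0(\cdot|X_i)$. So $(M_1,M_2,\mathbf Z)$ is distributed as in Step 1, and $\tilde P(\mathcal E)\ge\nu_n$.

Consider the following functions of $(u,x,y)$:
$$\lambda_0=\ln\frac{V(y|u,x)}{W(y|x)},\qquad\lambda_1=\ln\frac{V(y|u,x)}{q_u(y)},\qquad\lambda_2=\ln\frac{(\pi^uV_u)(y)}{q(y)}.$$
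Each is bounded in absolute value by $\ln(1/\eta)$. Under $PV$ their means are $D$, $J_1$, and at most $J_2$, respectively. The last bound is Gibbs' inequality.

Let $\mathcal G$ be the event that $\mathcal E$ occurs and that
$$\sum_i\lambda_0(U_i,X_i,Y_i)\le n(D+\tfrac\epsilon4),\qquad\sum_i\lambda_j(U_i,X_i,Y_i)\le n(J+\tfrac\epsilon4).$$
On $\mathcal E$, the conditional means of the summands given the past add up to $n$ times the mean under $PV$. Azuma's inequality therefore gives
$$\tilde P(\mathcal G)\ge\nu_n-2e^{-cn}, \tag{5.1}$$
where $c>0$ depends only on $\eta$ and $\epsilon$.

**Step 3 (The decoder fails on $\mathcal G$).** We compare $\tilde P$ with a law $Q$ under which $M_j$ is uniform and independent of $\mathbf Y$.

For $j=1$, obtain $Q$ from $\tilde P$ by drawing $Y_i$ from $q_{U_i}$ instead. Since $U_i$ depends only on $(M_2,Z^{i-1})$, the output $\mathbf Y$ is independent of $M_1$ under $Q$. The log-likelihood ratio of $\tilde P$ to $Q$ is $\sum_i\lambda_1$.

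For $j=2$, sum out $M_1$:
$$\tilde P(m_2,\mathbf y,\mathbf z)=\frac1{|\mathcal M_2|}\prod_i(\pi_iW_0)(z_i)\,K_{u_i}(y_i|z_i)=\frac1{|\mathcal M_2|}\prod_i\mu_i(y_i)\,B_i(z_i|y_i).$$
Here $\mu_i=\pi_iV_{u_i}$, and $B_i$ is the backward channel given by Bayes' rule. It depends on $(m_2,z^{i-1})$.

Define $Q$ by replacing each $\mu_i$ with $q$. Summing over $z_n,z_{n-1},\dots,z_1$ in turn shows that under $Q$ the output $\mathbf Y$ is i.i.d. $q$, independently of $M_2$. Moreover
$$\mu_i(y)\le(\pi^{u_i}V_{u_i})(y)+\gamma\le(1+\gamma/\eta)\,(\pi^{u_i}V_{u_i})(y).$$
So the log-likelihood ratio is at most $\sum_i\lambda_2+n\epsilon/4$.

In both cases the likelihood ratio is at most $e^{n(J+\epsilon/2)}$ on $\mathcal G$. Under $Q$ the decoder is correct with probability $e^{-nR_j}$. Hence
$$\tilde P\big(\mathcal G,\ g_j(\mathbf Y)=M_j\big)\le e^{n(J+\epsilon/2-R_j)}\le e^{-n\epsilon/2}. \tag{5.2}$$

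**Step 4 (Return to the true channel).** For either $j$ we can factor
$$\tilde P(m_1,m_2,\mathbf y,\mathbf z)=\frac1{|\mathcal M_1||\mathcal M_2|}\prod_iV(y_i|u_i,x_i)\,B_i'(z_i|y_i),$$
where the channel $B_i'$ depends on $(m_1,m_2,z^{i-1})$. Let $\bar P$ be the law obtained by replacing $V(y_i|u_i,x_i)$ with $W(y_i|x_i)$. Summing out $\mathbf z$ as before shows that $(M_1,M_2,\mathbf Y)$ has its true law under $\bar P$.

On $\mathcal G$ we have $\tilde P\le e^{n(D+\epsilon/4)}\bar P$. By (5.1) and (5.2),
$$P_{e,j}(W)\ge e^{-n(D+\epsilon/4)}\big(\nu_n-2e^{-cn}-e^{-n\epsilon/2}\big).$$
This implies (3.1) for all $n$ beyond a threshold that does not depend on the code, $W$ or $V$. ∎

## 6 Proof of Theorem 3.2

Put $G=\ln(2/w)$ and fix $0<\rho_0\le\ln(1+\delta)/(2G)$, so that $\rho_0<1$. Choose $\bar E>0$ with
$$\bar E<\frac{\rho_0^2w^2r^2}{32},\qquad\bar E+G\sqrt{2\bar E}\le\delta r. \tag{6.1}$$
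We discard letters $u$ with $P(u)=0$. For $W\in\mathcal A_j$, let $\mathcal B(W)$ be the set of test channels whose components $V_u$ are all within $\delta$ of $W$.

**Step 1 (Optimal test channels).** For a positive test channel $V'$, with output laws $q'_u$ and $q'$, define the information density
$$\imath_{V'}=\ln\frac{V'(y|u,x)}{q'_u(y)}\quad(j=1),\qquad\imath_{V'}=\ln\frac{q'_u(y)}{q'(y)}\quad(j=2).$$
For every $V$,
$$J_j(P,V)\ge\mathbb E_{PV}[\imath_{V'}],\quad\text{with equality if }V=V'. \tag{6.2}$$
Indeed, the difference between the two sides is $D(V\|V'|P)-D(q_U\|q'_U|P_U)$ for $j=1$, and $D(q_U\|q'_U|P_U)-D(q\|q')$ for $j=2$. Both are nonnegative by data processing.

**Lemma 6.1.** For every $P$, every $W\in\mathcal A_j$ and every $\rho\in[0,\rho_0]$, the function $D(V\|W|P)+\rho J_j(P,V)$ has a minimizer $V^\rho$ in $\mathcal B(W)$. The divergence $D(V^\rho\|W|P)$ is continuous in $\rho$, vanishes at $\rho=0$, and satisfies
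$$D(V^\rho\|W|P)\ge\tfrac18\rho^2w^2J_j(P,V^\rho)^2. \tag{6.3}$$

*Proof.* On $\mathcal B(W)$ we have $|\imath_V|\le G$. Consider the map that sends $V$ to $We^{-\rho\imath_V}$, normalized over $y$. It multiplies the entries of $W$ by factors between $e^{-2\rho G}$ and $e^{2\rho G}$, so it maps $\mathcal B(W)$ into itself. By Brouwer's theorem it has a fixed point:
$$V^\rho(y|u,x)\ \propto\ W(y|x)\,e^{-\rho\,\imath_{V^\rho}(u,x,y)}. \tag{6.4}$$

By (6.2) and (6.4), every $V$ satisfies
$$D(V\|W|P)+\rho J_j(P,V)\ \ge\ D(V\|V^\rho|P)+D(V^\rho\|W|P)+\rho J_j(P,V^\rho).$$
Thus any solution of (6.4) is a minimizer, and it is unique on the support of $P$. Uniqueness and compactness give continuity in $\rho$.

Fix $(u,x)$ and $\rho>0$. As a function of $y$, $\imath_{V^\rho}$ is the logarithm of a ratio of two p.m.f.'s. It therefore takes both a nonnegative and a nonpositive value, and its absolute value is at most its oscillation. By (6.4) that oscillation equals $1/\rho$ times the oscillation of $\ln(V^\rho/W)$, so it is at most
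$$\frac2{\rho w}\,\big\|V^\rho(\cdot|u,x)-W(\cdot|x)\big\|_1 .$$
Averaging and applying Pinsker's inequality yields (6.3). ∎

**Step 2 (A consequence of either (a) or (c)).** Let $0<\epsilon<\min(r/2,E_1,E_2)$. We claim that some feasible $P$ satisfies
$$D(V\|W|P)\le E_j-\epsilon\quad\Longrightarrow\quad J_j(P,V)\ge R_j-\epsilon \tag{6.5}$$
for $j=1,2$, all $W\in\mathcal A_j$ and all $V\in\mathcal B(W)$.

Under (c) this is immediate. Under (a), take a long code with rates above $R_j-\epsilon/2$ and error probabilities below $e^{-n(E_j-\epsilon/2)}$. Apply Theorem 3.1 with $\eta=w/2$ and with $\epsilon/2$ in place of $\epsilon$. By separation, it applies to every $V\in\mathcal B(W)$. A violation of (6.5) would contradict (3.1).

**Step 3 ((6.5) implies (b)).** Fix $j$ and $W\in\mathcal A_j$. Suppose $D(V^{\rho_0}\|W|P)\le E_j-\epsilon$. Then (6.5) gives $J_j(P,V^{\rho_0})\ge r/2$, and (6.3) contradicts (6.1).

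By continuity, there is therefore a $\rho_j\in(0,\rho_0)$ with $D(V^{\rho_j}\|W|P)=E_j-\epsilon$. By (6.5), $J_j(P,V^{\rho_j})\ge R_j-\epsilon$. Since $V^{\rho_j}$ is a minimizer,
$$\min_V\big[D(V\|W|P)+\rho_j\,(J_j(P,V)-R_j)\big]\ge E_j-2\epsilon. \tag{6.6}$$
As $\rho_jt\le|t|^+$ for all real $t$, we obtain $E_{r,j}(R_j,P)\ge E_j-2\epsilon$. This proves (b).

Also, (b) implies (c), because $E_{sp,j}(R-\epsilon,P)\ge E_{r,j}(R,P)$.

**Step 4 ((b) implies (a)).** This is the superposition argument of [5]. Take $P$ from (b), with $\epsilon<\min(E_1,E_2)$. Approximate it by feasible joint types, rounding down and assigning the remainder to a cheapest input letter.

Draw $\mathbf u(m_2)$ uniformly from its type class. Draw $\mathbf x(m_1,m_2)$ uniformly from its conditional type class given $\mathbf u(m_2)$. Each receiver estimates $m_2$ by maximizing the empirical information $I(\mathbf u;\mathbf y)$. Receiver 1 then estimates $m_1$ by maximizing $I(\mathbf x;\mathbf y|\mathbf u)$.

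The output has conditional type $V$ with probability at most $e^{-nD(V\|W|P)+o(n)}$. Given this type, a competing $\mathbf u$ ties or wins with probability at most $e^{-nJ_2(P,V)+o(n)}$. A competing $\mathbf x$ does so with probability at most $e^{-nJ_1(P,V)+o(n)}$ [10].

By the truncated union bound, receiver 2 attains the exponent $E_{r,2}(R_2,P)$. Receiver 1 attains the smaller of $E_{r,1}(R_1,P)$ and
$$E'=\min_{W\in\mathcal A_1}\min_V\big[D(V\|W|P)+|J_2(P,V)-R_2|^+\big].$$

It remains to show that $E'\ge\bar E$. Take any $W_2\in\mathcal A_2$. Since $E_{r,2}(R_2,P)>0$, we have $J_2(P,W_2)\ge R_2$. Let $A_0$ be the channel with uniform rows and put $A=(1+\delta)W_2-\delta A_0$. Then $A$ is a channel within $\delta$ of $W_2$, so $W\succeq W_0\succeq A$ for every $W\in\mathcal A_1$. By data processing and convexity of mutual information in the channel,
$$J_2(P,W)\ge J_2(P,A)\ge(1+\delta)J_2(P,W_2)\ge R_2+\delta r.$$

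If $D(V\|W|P)\le\bar E$, then (6.2) with $V'=W$, Pinsker's inequality and (6.1) give
$$J_2(P,V)\ge J_2(P,W)-G\sqrt{2\bar E}\ge R_2+\bar E.$$
Hence $E'\ge\bar E$. Remove the randomization as in Sec. 2.2, and let $\epsilon\to0$ by a diagonal argument. ∎

## 7 Proof of Theorem 4.1

The following lemma removes time sharing, both here and in the Gaussian case.

**Lemma 7.1.** Let $F_1(\rho,\tau)$ and $F_2(\rho,\tau)$ be twice continuously differentiable on $[0,\rho_0]\times[0,1]$. Suppose that, throughout $[0,1]$:

- $\partial_\tau F_2(0,\tau)\ne0$;
- $F_1(0,\cdot)$, viewed as a function of $F_2(0,\cdot)$, has a strictly negative second derivative.

Then, for all sufficiently small $\rho_1,\rho_2$ and every random variable $T\in[0,1]$, there is a $\tau$ with $F_j(\rho_j,\tau)\ge\mathbb EF_j(\rho_j,T)$ for $j=1,2$.

*Proof.* By compactness, both hypotheses persist for $F_1(\rho_1,\cdot)$ and $F_2(\rho_2,\cdot)$. Choose $\tau$ to give equality for $j=2$, and apply Jensen's inequality. ∎

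**Step 1 (Sufficiency).** Lemma 2.1 applies to the two binary channels. By convexity and symmetry, the minimum in Theorem 4.1 equals $E_{r,j}(R_j,P^t)$. Sufficiency now follows from Theorem 3.2.

**Step 2 (Reduction to symmetric inputs).** For $t\in[0,1]$, let
$$F_j=\min_V\big[J_j(P^t,V)+D(V\|W_j|P^t)/\rho\big].$$
At $\rho=0$ the map in (6.4) is constant. By the implicit function theorem, (6.4) has a locally unique solution, analytic in $(\rho,t)$ near $\{0\}\times[0,1]$. Hence $F_j$ is analytic there too. It is invariant under $t\mapsto1-t$, so it is analytic in $(\rho,\tau)$, where $\tau=(1-2t)^2$. By uniqueness, the solution is invariant under flipping $U$, $X$ and $Y$ together.

Now let $P$ satisfy (6.6), and put $t_u=P(X=1|u)$. On letter $u$, use the channel that the minimizer for $P^{t_u}$ uses when $U=0$. For $j=2$, bound $J_2$ above by $\sum_uP(u)D(q_u\|\text{uniform})$. For both $j$ this gives
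$$R_j+\frac{E_j-2\epsilon}{\rho_j}\le\sum_uP(u)\,F_j\big(\rho_j,(1-2t_u)^2\big). \tag{7.1}$$

**Step 3 (Removal of time sharing).** Let $\alpha_j=(1-2p_j)^2$ and $\Phi(s)=\sum_{k\ge1}\frac{s^k}{2k(2k-1)}$. Then
$$F_1(0,\tau)=\Phi(\alpha_1)-\Phi(\alpha_1\tau),\qquad F_2(0,\tau)=\Phi(\alpha_2\tau).$$
The slope $dF_1/dF_2$ is negative. The logarithm of its absolute value has $\tau$-derivative
$$\alpha_1\frac{\Phi''(\alpha_1\tau)}{\Phi'(\alpha_1\tau)}-\alpha_2\frac{\Phi''(\alpha_2\tau)}{\Phi'(\alpha_2\tau)}.$$
This is positive at $\tau=0$, since $\alpha_1>\alpha_2$. It is positive for $\tau>0$ because $s\Phi''(s)/\Phi'(s)$ is strictly increasing, the coefficients of $\Phi'$ being positive. This is a strict form of Mrs. Gerber's lemma [19].

Shrink $\rho_0$, and with it $\bar E$, so that Lemma 7.1 applies. Then (7.1) holds with a single $t$ in place of the average. Thus $E_{r,j}(R_j,P^t)\ge E_j-2\epsilon$ for both $j$. Let $\epsilon\to0$ along a sequence for which $t$ converges. ∎

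## 8 Proof of Theorem 4.2

Fix $N_0\in(N_1,N_2)$. For the integer $k$ supplied by Lemma 8.1 below, append at most $k$ coordinates so that $k$ divides $n$ and every codeword has $\|\mathbf x\|^2=n$. The decoders ignore these coordinates.

**Step 1 (The auxiliary sequence).** Let $\theta_1,\dots,\theta_n$ be a Haar-distributed orthonormal basis, independent of the messages. The true noise is still white in this basis. Put
$$X_i=\langle\theta_i,\mathbf X\rangle,\qquad Z_i=X_i+\mathcal N(0,N_0),$$
with independent noise terms. Let $\mathcal F_i$ be generated by $M_2$ and the pairs $(\theta_l,Z_l)$ with $l<i$. Define
$$\hat{\mathbf X}_i=\mathbb E[\mathbf X|\mathcal F_i],\qquad U_i=\langle\theta_i,\hat{\mathbf X}_i\rangle,\qquad\xi_i=Z_i-U_i.$$

Let $\psi_i$ be the conditional density of $\xi_i$ given $(\mathcal F_i,\theta_i)$. Given $M_2$ and the basis, $\mathbf Z$ has density $\prod_i\psi_i(\xi_i)$. Divide the indices into $k$ consecutive segments of equal length, and let $\ell(i)$ be the segment containing $i$.

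**Lemma 8.1.** For every $\gamma>0$ there are $k$ and $c>0$ with the following property. For all large $n$ and every code, there are $v_1,\dots,v_k\in[0,1]$ and an event $\mathcal E$ of probability at least $c$ on which:

- **(i)** on each segment $\ell$, the empirical second-moment matrix of $(U_i,X_i-U_i)$ is within $\gamma$ of $\operatorname{diag}(1-v_\ell,v_\ell)$;
- **(ii)** $\sum_i\ln\big[\psi_i(\xi_i)/\varphi_{v_{\ell(i)}+N_0}(\xi_i)\big]\le\gamma n$.

*Proof:* See Appendix C.

**Step 2 (Change of measure).** Let $\mathcal B_j$ be a compact neighborhood of $(a,b,s)=(1,1,N_j)$. Choose it so that $a>0$ throughout, with $s<a^2N_0$ if $j=1$ and $s>a^2N_0$ if $j=2$. Choose a triple in $\mathcal B_j$ for each segment. We repeat Steps 2–4 of Sec. 5 conditionally on the basis, suppressing the segment index.

For $j=1$, generate
$$Y_i=bU_i+a(X_i-U_i)+\mathcal N(0,s),\qquad Z_i=U_i+\frac{Y_i-bU_i}a+\mathcal N\Big(0,N_0-\frac s{a^2}\Big).$$
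Under $Q$, draw $Y_i$ instead from $\mu_i=\mathcal N(bU_i,a^2v+s)$.

For $j=2$, generate $Z_i$ as in Step 1 and put
$$Y_i=bU_i+a\xi_i+\mathcal N(0,s-a^2N_0).$$
If $\xi_i$ had density $\varphi_{v+N_0}$, then $Y_i$ would have the law $\mu_i$ just defined. Let $B_i$ be the backward channel of that Gaussian model. Under $Q$, draw $Y_i$ from $q=\mathcal N(0,b^2(1-v)+a^2v+s)$ and $Z_i$ from $B_i$. The likelihood ratio for $(M_2,\mathbf Y,\mathbf Z)$ is
$$\prod_i\frac{\psi_i(\xi_i)}{\varphi_{v+N_0}(\xi_i)}\cdot\frac{\mu_i(Y_i)}{q(Y_i)},$$
and (ii) bounds the product of the first factors by $e^{\gamma n}$.

In both cases the joint law of the messages, the basis and $\mathbf Z$ is unchanged, and $\mathbf Y$ is independent of $M_j$ under $Q$. The remaining log-likelihood ratios, including the one against the true channel, are sums of quadratic polynomials in $U_i$, $X_i-U_i$ and the test-channel noise.

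Let $\bar J_j$ and $\bar D_j$ be the averages of $J_j$ and $D_j$ over the segments. By (i) and Chebyshev's inequality, on $\mathcal E$ these sums are within $O(\gamma)n$ of $n\bar J_j$ and $n\bar D_j$, outside an event of probability $o(1)$. The estimates are uniform over $\mathcal B_j$.

Suppose the quadruple is achievable, and take $\gamma$ small relative to $\epsilon$. As in Step 2 of Sec. 6, there are $v_1,\dots,v_k$ such that, for $j=1,2$ and all choices of triples in $\mathcal B_j$,
$$\bar D_j\le E_j-\epsilon\quad\Longrightarrow\quad\bar J_j\ge R_j-\epsilon. \tag{8.1}$$

**Step 3 (Optimization).** For Gaussian test channels the information density is quadratic, so the map in (6.4) preserves this family when $\rho$ is small. By the implicit function theorem, it has a fixed point $(a,b,s)\in\mathcal B_j$ that is analytic in $(\rho,v)\in[0,\rho_0]\times[0,1]$, for some $\rho_0\in(0,1)$. By (6.2), this triple minimizes $D_j+\rho J_j$.

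Let $F_j(\rho,v)=J_j+D_j/\rho$ at this triple. It extends analytically to $\rho=0$, where
$$F_1(0,v)=\frac12\ln\Big(1+\frac v{N_1}\Big),\qquad F_2(0,v)=\frac12\ln\frac{1+N_2}{v+N_2},\qquad\frac{dF_1}{dF_2}=-\frac{v+N_2}{v+N_1}.$$
The hypotheses of Lemma 7.1 hold because $N_1<N_2$. Shrink $\rho_0$ so that its conclusion applies.

At $\rho=\rho_0$, both $D_j$ and $J_j$ are continuous in $v$. If $D_j=0$, then (6.4) makes the information density constant in $y$, so $J_j=0$. By compactness there is an $\bar E>0$ such that, at $\rho=\rho_0$, $\bar J_j\ge r/2$ forces $\bar D_j>\bar E$.

Use a common $\rho$ on all segments. The argument of Step 3 in Sec. 6 turns (8.1) into
$$R_j+\frac{E_j-2\epsilon}{\rho_j}\le\frac1k\sum_\ell F_j(\rho_j,v_\ell)$$
for some $\rho_j\in(0,\rho_0)$. Lemma 7.1 replaces the average by a single $v$, and (4.1) follows with $E_j-2\epsilon$ on the left. The right side of (4.1) is upper semicontinuous in $v$. Letting $\epsilon\to0$ along a suitable sequence proves necessity.

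**Step 4 (Achievability).** Suppose (4.1) holds. Since the rates and exponents are positive, $0<v<1$. Draw $\mathbf u(m_2)$ uniformly on the sphere of squared radius $n(1-v)$. Draw $\mathbf x-\mathbf u$ uniformly on the sphere of squared radius $nv$ in $\mathbf u^\perp$.

Write the output at receiver $j$ as $b\mathbf u+a(\mathbf x-\mathbf u)$ plus an orthogonal vector of squared length $ns$. Then $a$, $b$ and $s$ are independent. The first two are Gaussian and $ns/N_j$ is $\chi^2_{n-2}$. The triple thus obeys a large deviation principle with rate function $D_j$.

Each receiver chooses the $\mathbf u$ having the largest squared cosine with the output. Receiver 1 then does the same for $\mathbf x-\mathbf u$, within $\mathbf u^\perp$. For the transmitted vectors, the squared cosines are $1-e^{-2J_2}$ and $1-e^{-2J_1}$.

A uniform direction in $\mathbb R^m$ has squared cosine at least $1-e^{-2J}$ with a fixed direction with probability at most $e^{-(m-2)J}$. The truncated union bound and Varadhan's lemma therefore give the exponents in (4.1). There is one further event, that receiver 1 misdecodes $m_2$. Its exponent is at least $\inf[D_1+|J_2-R_2|^+]$.

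By (4.1), $J_2\ge R_2\ge r$ at the triple $(1,1,N_2)$. At $(1,1,N_1)$, $J_2$ is larger by a positive amount that is uniform over all such $v$. If $D_1\le\bar E$ and $\bar E$ is small, then $J_2$ is uniformly close to its value at $(1,1,N_1)$. After shrinking $\bar E$, the further event therefore has exponent at least $\bar E$. Markov's inequality supplies a deterministic code. ∎

## 9 Discussion

Near the boundary of the capacity region, no code has better exponents than random superposition coding on the channels considered. This holds for the entire tradeoff between the two receivers, with no convex hull taken. For finite alphabets, one universal code attains the optimum over the compound classes.

The theorems do not give the reliability function at low rates, which is unknown even for one receiver. The value of $\bar E$ has not been optimized. Theorem 3.2 excludes channels with zero transition probabilities, and channels whose stronger component has linearly dependent rows.

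We also make no claim about the Gel'fand–Pinsker problem or the channels with arbitrary memory in [1]. The standard auxiliary variable for noncausal state information contains past outputs of the actual channel, so it changes when the noise is tilted. Our method depends on an auxiliary variable that does not.

## Appendix A: Proof of Lemma 2.1

Let $A$ be a channel with linearly independent rows and let $L$ be a positive channel. If the channels $A'$ and $B'$ are close to $A$ and $AL$, put
$$L'=L+(A')^{+}(B'-A'L),$$
where $(A')^+$ is the Moore–Penrose right inverse. Then $A'L'=B'$. The rows of $B'-A'L$ sum to zero, so the rows of $L'$ sum to one. By continuity $L'$ is positive. Hence $A'\succeq B'$.

Now let $K_1$ be a mixture of the identity on $\mathcal Y_1$ with a small multiple of the channel with uniform rows. Then $K_1$ is positive and invertible, and $K_2=K_1^{-1}K$ is a positive channel. Put $W_0=W_1K_1$, which has independent rows. Apply the previous paragraph to $(W_1,K_1)$ and to $(W_0,K_2)$. ∎

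## Appendix B: Proof of Proposition 3.4

One direction is trivial. For the other, (b) implies (c), so (6.6) holds for some feasible $P$ and some $\rho_1,\rho_2$. Keep $P_{X|U}$ and the two minimizers fixed, and vary only $P_U$.

We preserve the output law $q$ of $V^{\rho_2}$, the mean cost, and the two values in (6.6). With $q$ fixed, these are $|\mathcal Y_2|+2$ linear conditions. By Carathéodory's theorem, $|\mathcal Y_2|+3$ letters suffice.

Equation (6.4) still holds for both $j$. The same channels therefore remain minimizers, and (6.6) is preserved. Let $\epsilon\to0$, using compactness and the continuity of $E_{r,j}$ in $P$. ∎

## Appendix C: Proof of Lemma 8.1

All estimates below are uniform over codes, and $C$ denotes constants that depend only on $N_0$. Each $X_i$ is distributed as a coordinate of a uniform point on the sphere of radius $\sqrt n$. Also $U_i=\mathbb E[X_i|\mathcal F_i,\theta_i]$. So $X_i$, $U_i$ and $\xi_i$ have bounded fourth moments.

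**Step 1 (Second moments).** On each segment, the average of $X_i^2$ tends to 1 in probability, and that of $(Z_i-X_i)^2$ tends to $N_0$. Each of
$$U_i\xi_i,\qquad U_i(Z_i-X_i),\qquad(X_i-U_i)(Z_i-X_i)$$
is a martingale difference sequence with bounded variance, so its segment averages tend to zero.

Let $\hat v_\ell$ be the average of $(X_i-U_i)^2$ on segment $\ell$. With probability tending to one, (i) holds with $\hat v_\ell$ in place of $v_\ell$ and with error $o(1)$. Also, the average of $\xi_i^2$ on the segment is $\hat v_\ell+N_0+o(1)$.

It suffices to prove (ii) with $\gamma/2$ in place of $\gamma$, with the maximum-likelihood variance on each segment, and with probability at least $\frac12$. We can then round $(\hat v_\ell)$ to a fine finite grid in $[0,1]^k$ and select the most probable grid point.

Let $1/\beta$ be a large integer and let $k$ be a multiple of it. Since $\psi_i\le C$, the last $\beta n$ indices contribute at most $C\beta n$ to (ii). From now on, $i\le(1-\beta)n$.

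Let $H_i$ be the orthogonal complement of $\theta_1,\dots,\theta_{i-1}$. Its dimension $n_i$ is at least $\beta n$. Let $\mathbf e_i$ be the projection of $\mathbf X-\hat{\mathbf X}_i$ on $H_i$, and put
$$\sigma_i^2=\|\mathbf e_i\|^2/n_i,\qquad\Sigma_i=\mathbb E[\mathbf e_i\mathbf e_i^{\mathsf T}|\mathcal F_i].$$
Given $(\mathcal F_i,\mathbf X)$, the vector $\theta_i$ is uniform on the unit sphere of $H_i$, and $\xi_i=\langle\theta_i,\mathbf e_i\rangle+\mathcal N(0,N_0)$.

**Step 2 (The posterior covariance is small).** Put $\Delta_i=\hat{\mathbf X}_{i+1}-\hat{\mathbf X}_i$. These are martingale increments, so $\sum_i\mathbb E\|\Delta_i\|^2\le n$. The projection of $\mathbb E[\Delta_i\xi_i|\mathcal F_i,\theta_i]$ on $H_i$ is $\Sigma_i\theta_i$. Hence
$$\mathbb E\|\Sigma_i\theta_i\|\le C\,(\mathbb E\|\Delta_i\|^2)^{1/2}.$$

Given $\mathcal F_i$, the variable $\|\Sigma_i\theta_i\|$ has second moment $\|\Sigma_i\|_F^2/n_i$. Its fourth moment is at most three times the square of this. By Hölder's inequality, its mean is at least $\|\Sigma_i\|_F/\sqrt{3n_i}$. Summing over $i$ gives
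$$\frac1n\sum_i\frac{\mathbb E\|\Sigma_i\|_F}n\le\frac C{\sqrt n}. \tag{C.1}$$

**Step 3 ($\psi_i$ hardly depends on $\theta_i$).** Let $\bar\psi_i$ be the density of $\xi_i$ given $\mathcal F_i$ alone. Uniformly in $\mathbf y\in H_i$, the mean of $e^{\mathrm i\langle\theta_i,\mathbf y\rangle}$ over $\theta_i$ is $e^{-\|\mathbf y\|^2/(2n_i)}+o(1)$.

Let $\mathbf e_i'$ be a conditionally independent copy of $\mathbf e_i$ given $\mathcal F_i$. The variance over $\theta_i$ of the Fourier transform of $\psi_i$ at $\omega$ is then at most
$$e^{-N_0\omega^2}\Big(\frac{\omega^2}{n_i}\,\mathbb E\big[\,|\langle\mathbf e_i,\mathbf e_i'\rangle|\ \big|\,\mathcal F_i\big]+o(1)\Big).$$
The conditional expectation is at most $\|\Sigma_i\|_F$. By Plancherel's theorem and (C.1), the average over $i$ of $\mathbb E\|\psi_i-\bar\psi_i\|_2^2$ tends to zero.

For any $\zeta\in(0,1)$,
$$\mathbb E\Big|\ln\frac{\psi_i(\xi_i)}{\bar\psi_i(\xi_i)}\Big|^+\le\frac C\zeta\,\mathbb E\|\psi_i-\bar\psi_i\|_2+C\zeta^{1/4}.$$
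To see this, split the integral according to the size of $\bar\psi_i$.

- Where $\bar\psi_i\ge\zeta$, use $\ln t\le t-1$ and the Cauchy–Schwarz inequality.
- Where $\bar\psi_i<\zeta$, bound $\psi_i$ inside the logarithm by $C$ and average over $\theta_i$. The integrand is then at most $C\zeta^{1/4}\bar\psi_i^{1/2}$. Its expected integral is at most $C\zeta^{1/4}$, because $\mathbb E\xi_i^2\le C$.

Consequently, with probability tending to one,
$$\sum_i\ln\psi_i(\xi_i)\le\sum_i\ln\bar\psi_i(\xi_i)+o(n).$$

**Step 4 (Comparison with a Gaussian density).** Let $\chi_i$ be the density of $\xi_i$ given $(\mathcal F_i,\mathbf X)$. The product $\prod_i\bar\psi_i(\xi_i)/\chi_i(\xi_i)$ has mean at most one.

One coordinate of a uniform point on the sphere of radius $\sqrt{n_i}$ in $H_i$ has density at most $(1+o(1))\varphi_1$. Hence $\chi_i\le(1+o(1))\varphi_{\sigma_i^2+N_0}$. By Markov's inequality, with probability tending to one,
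$$\sum_i\ln\bar\psi_i(\xi_i)\le\sum_i\ln\varphi_{\sigma_i^2+N_0}(\xi_i)+o(n).$$

**Step 5 (The variance changes slowly).** Let $i_0$ be the first index of the segment containing $i$. Then $\|\mathbf e_i-\mathbf e_{i_0}\|$ is at most $\|\hat{\mathbf X}_i-\hat{\mathbf X}_{i_0}\|$ plus the length of the projection of $\mathbf e_{i_0}$ on $\theta_{i_0},\dots,\theta_{i-1}$.

The mean square of the first term, averaged over $i$, is at most $n/k$. That of the second is at most $4n/(\beta k)$. Also $n_i/n_{i_0}\ge1-1/(\beta k)$ and $\sigma_i^2\le4/\beta$. Therefore
$$\frac1n\sum_i\mathbb E(\sigma_i-\sigma_{i_0})^2\le\frac{C_\beta}k,$$
where $C_\beta$ depends only on $N_0$ and $\beta$.

We have $|\partial_\sigma\ln\varphi_{\sigma^2+N_0}(\xi)|\le C(1+\xi^2)$. So replacing each $\sigma_i$ by $\sigma_{i_0}$ changes the last sum in Step 4 by an amount whose expected absolute value is at most $C_\beta'n/\sqrt k$. Finally, a constant variance on a segment gives no larger a likelihood than the maximum-likelihood variance.

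Choose $\beta$ small, then $k$ large, then $n$ large. Markov's inequality gives the bound required in Step 1. ∎
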